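\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repff}{Theorem \ref*{thmff}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Fun}{\mathrm{Fun}}\newcommand{\Map}{\mathrm{Map}}\newcommand{\Nat}{\mathrm{Nat}}
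\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\Pt}{\mathrm{Pt}}\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Bool}{\mathrm{Bool}}\newcommand{\Cts}{\mathrm{Cts}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\post}{\mathrm{post}}\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}\DeclareMathOperator{\Tot}{Tot}

\title{Geometric kernels and strong conceptual completeness for $\infty$-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We recover a bounded coherent $\infty$-topos from its points, taken in families over profinite sets. First, by an argument with geometric kernels, we show that pro-sets are dense among pro-spaces as far as truncated objects can tell. Second, we deduce that the continuous functors on the points of a bounded coherent $\infty$-topos form its Postnikov completion, and that metrizable profinite sets suffice for countable theories. Lastly, we show that the condensed $\infty$-category of points is a fully faithful invariant, and that a bounded $\infty$-pretopos consists exactly of the truncated ultrafunctors on its models. This carries the strong conceptual completeness theorems of Makkai and Lurie over to higher topos theory, and settles a problem recorded by Haine.
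\end{abstract}

\tableofcontents

\section{Introduction}

Deligne's completeness theorem says that the points of a coherent topos detect isomorphisms. The category of points does not determine the topos, but it does once it is given enough topological structure. Makkai \cite{makkai} recovered a pretopos from its models together with their ultraproducts. Lurie \cite{ultra} recovered the whole topos in a similar way, and expressed the result in terms of models that vary continuously over compact spaces. In his form, strong conceptual completeness states that sending a coherent topos to its stack of points is fully faithful.

The higher categorical statement is easily formulated. To an $\infty$-topos $\cX$ one assigns the condensed $\infty$-category
\[\Pt(\cX)\colon S\mapsto\Fun^{\ast}(\cX,\Sh(S)),\]
whose value at a profinite set $S$ consists of the geometric morphisms from $\Sh(S)$ to $\cX$. The problem is whether $\Pt$ is fully faithful on bounded coherent $\infty$-toposes and all geometric morphisms between them. It is recorded by Haine in \cite[Remark 2.8]{hainepoints}, who points out that parts of Lurie's proof do not generalize verbatim.

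The closest earlier results are the following. Lurie proved in \cite[Section A.9]{sag} that a coherent morphism of bounded coherent $\infty$-toposes is an equivalence if it induces an equivalence on points. This presupposes the morphism and does not construct one. The exodromy theorems of \cite{exodromy}, \cite{wolf} and \cite{vddb} describe sheaves as continuous functors on points for spectral $\infty$-toposes and for the \'etale and pro-\'etale toposes of schemes. For ordinary toposes, coherence has been weakened to the existence of enough points in \cite{vgmt}, \cite{hamad} and \cite{saadia}.

In this paper we solve the problem affirmatively. One step, a density theorem, is proved in the language of Stenzel \cite{stenzel}. A higher sheaf theory is determined by its \emph{geometric kernel}, the class of maps into representables that it inverts, and the density of a subcategory has to be measured against this kernel, since covers alone are too weak. Our density theorem concerns the inclusion of pro-sets into pro-spaces. It allows us to replace homotopy limits of models, which are generally not models, by reduced products, on which a continuous functor can be evaluated.

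A \emph{continuous functor} on $\Pt(\cX)$ is a family of functors $\Pt(\cX)(S)\to\Sh(S)$ which is natural in $S$. Each $A\in\cX$ defines one, namely $\ev(A)\colon p^{\ast}\mapsto p^{\ast}A$. Our reconstruction results are collected in the next theorem.

\begin{theorem}\label{thmmain}
Let $\cX$ be a bounded coherent $\infty$-topos, and let $\cC$ be its $\infty$-pretopos of truncated coherent objects. Then evaluation induces equivalences between the following $\infty$-categories.
\begin{enumerate}
\item The Postnikov completion of $\cX$.
\item The continuous functors on $\Pt(\cX)$.
\item The space-valued functors on the regular models of $\cC$ which preserve finite products and filtered colimits.
\end{enumerate}
If the homotopy category of $\cC$ is essentially countable, one may add the following.
\begin{enumerate}
\item[4.] The continuous functors which are defined over metrizable profinite sets only and preserve filtered colimits.
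\end{enumerate}
Under these equivalences, $\cC$ corresponds to the truncated continuous functors which preserve ultraproducts.
\end{theorem}

We do not know of an earlier statement of Part 4 even for ordinary pretoposes, to which our proof applies as well.

Section~\ref{secfirst} explains the obstacle which is absent from the first order theory. Section~\ref{seckernels} contains the density theorem for pro-sets. In Section~\ref{secregular} we use it to compute cofree functors on regular models, and find along the way that the Postnikov completion of a regular $\infty$-topos is determined by its bare $\infty$-category of points. Section~\ref{seccts} proves the equivalence of 1.--4. Section~\ref{secduality} proves the last assertion of Theorem~\ref{thmmain} and the following answer to the problem.

\begin{repff}[Strong conceptual completeness]
For bounded coherent $\infty$-toposes $\cX$ and $\cZ$, the functor
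\[\Fun^{\ast}(\cZ,\cX)\to\Nat(\Pt(\cX),\Pt(\cZ))\]
is an equivalence of $\infty$-categories.
\end{repff}

\begin{notation}
We write $\cS$ for spaces, $\hat{\cC}$ for presheaves on $\cC$, and $y$ for the Yoneda embedding. A functor is \emph{finitary} if it preserves small filtered colimits; these may always be indexed by directed posets \cite[Section 5.3.1]{htt}. Finitary functors are denoted by $\Fun^{\omega}$, and left exact colimit preserving functors by $\Fun^{\ast}$. The Postnikov completion $\cX^{\post}=\lim_n\cX_{\leq n}$ of an $\infty$-topos is an $\infty$-topos with the same truncated objects \cite[Section A.7.2]{sag}. Large $\infty$-categories are regarded as small in a second universe when we form presheaves or Kan extensions on them.

In an $\infty$-category with finite limits and $n$-truncated mapping spaces, the totalization of a cosimplicial object is a finite limit. We use without comment that such totalizations are preserved by left exact functors between these $\infty$-categories, and that they commute with filtered colimits of $n$-truncated spaces.
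\end{notation}

\section{The first order case}\label{secfirst}

This section is motivation only. Let $\cC$ be an ordinary pretopos and $I$ a conservative set of models. Sheaves of sets on $\cC$ are coalgebras for a comonad on $\mathrm{Set}^I$, a point of view developed by Garner \cite{garner}. The cofree sheaf on a family $G$ has the stalk
\[\colim_{(c,x)}\ \prod_{N\in I}G_N^{\,N(c)}\]
at a model $M$, where $c\in\cC$ and $x\in M(c)$. This is a filtered colimit of products. The same expression with $N$ in place of $G_N$ is a filtered colimit of products of models, and it receives a canonical map from $M$. A functor $F$ which is compatible with such reduced products therefore maps into the cofree sheaf on $(F(N))_{N\in I}$.

For an $\infty$-pretopos the exponent $N(c)$ is a space, and powers by spaces do not preserve effective epimorphisms. For instance, if $G$ is a non-trivial finite group, the power by $BG$ takes $\ast\to BG$ to a map which misses the component of the identity. We shall instead use all pro-sets over the pro-space $(N(c))_{(c,x)}$ at once. To know that nothing is lost in doing so is a question of density.

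\section{Geometric kernels and density}\label{seckernels}

\subsection{Preliminary notions}

A \emph{sheaf theory} on an $\infty$-category $\cD$ is a left exact localization of $\hat{\cD}$. Following \cite[Section 5.2]{stenzel}, its \emph{geometric kernel} is the class of inverted maps with representable codomain. Any inverted map is the colimit of its base changes to representables, so the kernel determines the sheaf theory.

For a full subcategory $i\colon\cB\hookrightarrow\cD$, restriction $i^{\ast}\colon\hat{\cD}\to\hat{\cB}$ is a sheaf theory. Its kernel $J_{\cB}$ consists of the maps $P\to yK$ which are equivalences on $\cB$. It contains the counits $i_!i^{\ast}yK\to yK$. Hence a $J_{\cB}$-sheaf $H$ satisfies
\begin{equation}\label{equdense}
H(K)\xrightarrow{\ \simeq\ }\lim_{(\Phi\to K),\ \Phi\in\cB}H(\Phi)\qquad\text{for all }K\in\cD.
\end{equation}
We say that a presheaf $H$ has \emph{descent} along a map $\Phi\to K$ with \v{C}ech nerve $\Phi_{\bullet}$ if $H(K)\simeq\Tot H(\Phi_{\bullet})$.

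For a locally small $\infty$-category $\cT$ with finite limits, $\Pro(\cT)$ denotes its free completion under small cofiltered limits. It has finite limits, the embedding of $\cT$ preserves them, and $\Map(-,G)$ takes cofiltered limits to colimits for every $G\in\cT$.

\subsection{A Comparison Lemma for pro-sets}

By \cite[Section 6]{stenzel}, the fact that every object of $\cD$ is covered by an object of $\cB$ does not in general identify the sheaves on the two. What is needed is that the counits above lie in the relevant kernel. For truncated sheaves one can pass from covers to the kernel one truncation level at a time. Statements of this kind for hypercomplete sheaves are in \cite[Appendix A]{aoki} and \cite[Section 3.12]{exodromy}. We include a direct proof of the form we need.

\begin{lemma}\label{lemmacomp}
Let $\cD$ have pullbacks, let $\cB\subseteq\cD$ be full, and let $H$ be a presheaf of $n$-truncated spaces on $\cD$. Suppose that every $K\in\cD$ receives a map $q\colon\Phi\to K$ with $\Phi\in\cB$ such that $H$ has descent along every base change of $q$. Then $H$ is a $J_{\cB}$-sheaf.
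\end{lemma}

\begin{proof}
Let $W$ be the class of maps of presheaves which are equivalences on $\cB$. We show by descending induction on $m\geq-2$ that for all $u\colon P\to Q$ in $W$ the map
\[u^{\ast}\colon\Map(Q,H)\to\Map(P,H)\]
is $m$-truncated. This is clear for $m=n$, and the case $m=-2$ is the lemma. Assume it for some $m\geq-1$.

If $u$ has a section $s$, then $s\in W$. Thus $u^{\ast}$ is a section of the $m$-truncated map $s^{\ast}$, and so it is $(m-1)$-truncated.

In general $u$ is a colimit of maps in $J_{\cB}$, and $(m-1)$-truncated maps are closed under limits. So we may assume $Q=yK$. Choose $q\colon\Phi\to K$ as in the statement, with \v{C}ech nerve $\Phi_{\bullet}$. As $u$ is an equivalence at $\Phi$, the map $q$ lifts to $P$. Hence each base change
\[u_k\colon P\times_{yK}y\Phi_k\to y\Phi_k\]
lies in $W$ and has a section, so that $u_k^{\ast}$ is $(m-1)$-truncated. Writing $P$ as a colimit of representables over $K$ and using descent along the base changes of $q$, we find
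\[\Map(P,H)\simeq\Tot\Map(P\times_{yK}y\Phi_{\bullet},H).\]
Therefore $u^{\ast}\simeq\Tot u_{\bullet}^{\ast}$ is $(m-1)$-truncated.
\end{proof}

\begin{proposition}\label{propprosets}
Let $I$ be a set, $\cT=\cS^I$ and $\cT_0=\mathrm{Set}^I$. For $G\in\cT_{\leq n}$ let $H_G=\Map(-,G)$, a presheaf on $\Pro(\cT)$. Then for every $K\in\Pro(\cT)$ the canonical map
\[H_G(K)\to\lim_{(\Phi\to K),\ \Phi\in\Pro(\cT_0)}H_G(\Phi)\]
is an equivalence.
\end{proposition}

\begin{proof}
The presheaf $H_G$ has descent along effective epimorphisms of $\cT$. It is $n$-truncated and takes cofiltered limits to colimits. Hence the class of maps along which it has descent is closed under cofiltered limits of arrows.

Write $K=\lim_{\alpha}K_{\alpha}$ over a directed poset, and choose effective epimorphisms $Z_{\alpha}\to K_{\alpha}$ with $Z_{\alpha}\in\cT_0$. By left Kan extension from the underlying set of the poset we obtain a diagram $\Phi_{\alpha}=\coprod_{\beta\geq\alpha}Z_{\beta}$ in $\cT_0$ and a natural effective epimorphism $\Phi_{\alpha}\to K_{\alpha}$. Let $q\colon\Phi\to K$ be its limit.

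The base change of $q$ along a map $K'\to K$ is the cofiltered limit of the maps $K'\times_{K_{\alpha}}\Phi_{\alpha}\to K'$. Since $K'\to K_{\alpha}$ factors through a stage of $K'$, each of these is in turn a cofiltered limit of effective epimorphisms of $\cT$. So Lemma~\ref{lemmacomp} applies to $\Pro(\cT_0)\subseteq\Pro(\cT)$, and we conclude by (\ref{equdense}).
\end{proof}

\section{Finitary functors on regular models}\label{secregular}

\subsection{Regular models}

\begin{definition}
A \emph{regular site} is a small $\infty$-category $\cC$ with finite limits, together with a class $\Sigma$ of maps which contains the equivalences and is closed under composition and base change. A \emph{regular model} is a left exact functor $\cC\to\cS$ which takes maps in $\Sigma$ to surjections on $\pi_0$.
\end{definition}

Fix a regular site. Let $\cL\simeq\Ind(\cC^{\op})$ be the $\infty$-category of left exact functors $\cC\to\cS$, and let $h^c\in\cL$ be corepresented by $c$. Let $\cE\subseteq\cL$ be the full subcategory of regular models. It is closed under small products and filtered colimits.

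A presheaf $A\in\hat{\cC}$ has a unique finitary extension $\bar{A}\colon\cL\to\cS$, given by
\[\bar{A}(P)=\colim_{(c,x),\ x\in P(c)}A(c).\]
For fixed $P$, the functor $A\mapsto\bar{A}(P)$ is left exact and preserves colimits. We write $\ev(A)=\bar{A}|_{\cE}$. We call $P$ a \emph{point} of a sheaf theory on $\cC$ if $A\mapsto\bar{A}(P)$ inverts its kernel.

Let $\kappa$ be an uncountable regular cardinal. Say that $\cC$ is \emph{$\kappa$-small} if a skeleton of its homotopy category has fewer than $\kappa$ arrows. Let $\cE_{\kappa}\subseteq\cE$ consist of the regular models which are $\kappa$-compact in $\cL$. It is essentially small and closed under $\kappa$-small filtered colimits. We need the following form of the L\"owenheim--Skolem theorem.

\begin{lemma}\label{lemmals}
Suppose that $\cC$ is $\kappa$-small.
\begin{enumerate}
\item For a poset $\Lambda$ of size less than $\kappa$, every diagram $N\colon\Lambda\to\cE$ is a $\kappa$-filtered colimit of diagrams $\Lambda\to\cE_{\kappa}$. In particular, $\cE\simeq\Ind_{\kappa}(\cE_{\kappa})$.
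\item Let $N\in\cE$, and let $t\in\cC$ be $0$-truncated with $|N(t)|<\kappa$. Then $N$ is a $\kappa$-filtered colimit of objects $P\in\cE_{\kappa}$ for which $P(t)\to N(t)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\infty$-category $\Fun(\Lambda,\cL)$ is generated by the compact objects $\alpha_!h^c$ which corepresent $P\mapsto P_{\alpha}(c)$. Its $\kappa$-compact objects $P$ are levelwise $\kappa$-compact, and all their sets $\pi_0P_{\alpha}(c)$ have size less than $\kappa$. The $\kappa$-compact objects over $N$ form a $\kappa$-filtered diagram with colimit $N$. It suffices to show that each of them, say $P^0\to N$, factors through one of the required kind, because those then form a cofinal $\kappa$-filtered subdiagram.

Given $P^k\to N$, form $P^{k+1}$ by a pushout along $\alpha_!h^c\to\alpha_!h^{c'}$ for each $\alpha\in\Lambda$, each $c'\to c$ in $\Sigma$ up to equivalence, and each element of $\pi_0P^k_{\alpha}(c)$. There are fewer than $\kappa$ of these, and the map to $N$ extends because $N$ is levelwise regular. The colimit of the sequence $(P^k)_{k<\omega}$ is $\kappa$-compact and levelwise regular. For Part 2, at each step also adjoin a copy of $h^t$ for every element of $N(t)$, and coequalize all pairs of maps $h^t\to P^k$ which agree in $N$.
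\end{proof}

\subsection{Cofree functors}

Fix a set $I$ of objects of $\cE$, and let $\cT=\cS^I$ and $\cT_0=\mathrm{Set}^I$. There is an adjunction $\pi^{\ast}\colon\hat{\cC}\rightleftarrows\cT\colon\pi_{\ast}$, where
\[\pi^{\ast}A=\ev(A)|_I,\qquad(\pi_{\ast}G)(c)=\Map(\pi^{\ast}yc,G).\]
The next proposition is the main step of the paper. It shows that $\ev(\pi_{\ast}G)$ is cofree among \emph{all} finitary functors on $\cE$.

\begin{proposition}\label{propcofree}
Let $G\in\cT_{\leq n}$ and let $F\colon\cE\to\cS$ be finitary. Restriction to $I$ followed by the counit $\pi^{\ast}\pi_{\ast}G\to G$ is an equivalence
\[\Map(F,\ev(\pi_{\ast}G))\xrightarrow{\ \simeq\ }\Map_{\cT}(F|_I,G).\]
\end{proposition}

\begin{proof}
Define functors $\lambda\colon\cL\rightleftarrows\Pro(\cT)^{\op}\colon\rho$ by
\[\lambda(P)=\lim_{(c,x),\ x\in P(c)}\pi^{\ast}yc,\qquad\rho(K)(c)=\Map(K,\pi^{\ast}yc),\]
where the limit is formed in $\Pro(\cT)$. Directly from the definitions,
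\[\Map_{\cL}(P,\rho K)\simeq\Map_{\Pro(\cT)}(K,\lambda P),\qquad\overline{\pi_{\ast}G}\simeq H_G\circ\lambda.\]
The functor $\rho$ is finitary. For $J\in\cT_0$ we have $\rho(J)=\prod_{N\in I}N^{J_N}$, which lies in $\cE$. So $\rho$ restricts to a finitary functor
\[\rho_0\colon\Pro(\cT_0)^{\op}\to\cE.\]

The canonical maps $\Phi\to\lambda\rho\Phi$ in $\Pro(\cT)$ give a transformation $\varepsilon\colon\ev(\pi_{\ast}G)\circ\rho_0\to H_G$. It exhibits $\ev(\pi_{\ast}G)$ as the right Kan extension of $H_G$ along $\rho_0$. Indeed, maps $P\to\rho_0\Phi$ are the same as maps $\Phi\to\lambda P$, so the pointwise condition at $P\in\cE$ is Proposition~\ref{propprosets} for $K=\lambda P$.

The functor $F\rho_0$ is finitary, and hence left Kan extended from $\cT_0^{\op}$. On $\cT_0^{\op}$ we have $H_G(J)=\prod_N G_N^{J_N}$. This is the right Kan extension of $G$ from the discrete full subcategory of singletons $\delta_N$, $N\in I$, and $\rho(\delta_N)=N$. We obtain
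\[\Map(F,\ev(\pi_{\ast}G))\simeq\Map(F\rho_0,H_G)\simeq\Map(F\rho_0|_{\cT_0^{\op}},H_G|_{\cT_0^{\op}})\simeq\Map(F|_I,G).\]
The composite restricts to $I$ and then applies the maps $\varepsilon_{\delta_N}$. The latter send a triple $(c,\ x\in N(c),\ g\colon\pi^{\ast}yc\to G)$ to $g_N(x)$, so they form the counit.
\end{proof}

\begin{proposition}\label{proprecog}
Let $\cX\subseteq\hat{\cC}$ be a sheaf theory such that $I$ consists of points of $\cX$. Let $\cY\subseteq\Fun^{\omega}(\cE,\cS)$ be a full replete subcategory which is closed under finite limits and contains $\ev(\cX)$. Write $\cY_{\leq n}$ for its functors with $n$-truncated values. If $\pi^{\ast}$ is conservative on $\cX_{\leq n}$ and restriction to $I$ is conservative on $\cY_{\leq n}$, then $\ev\colon\cX_{\leq n}\to\cY_{\leq n}$ is an equivalence.
\end{proposition}

\begin{proof}
The two functors $\cX_{\leq n}\to\cT_{\leq n}$ and $\cY_{\leq n}\to\cT_{\leq n}$ are left exact and conservative. The first has the right adjoint $\pi_{\ast}$, which lands in $\cX$ because $I$ consists of points. The second has the right adjoint $\ev\circ\pi_{\ast}$ by Proposition~\ref{propcofree}. In either adjunction, the canonical cosimplicial resolution of an object splits after applying the left adjoint, and hence has that object as its totalization. So every object of $\cX_{\leq n}$ is a totalization of objects $\pi_{\ast}G$, and every object of $\cY_{\leq n}$ is a totalization of objects $\ev(\pi_{\ast}G)$.

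By Proposition~\ref{propcofree}, the map $\Map(A,A')\to\Map(\ev A,\ev A')$ is an equivalence when $A'=\pi_{\ast}G$, since both sides are identified with $\Map(\pi^{\ast}A,G)$. As $\ev$ preserves totalizations, it is fully faithful. Its essential image is then closed under totalizations, and so it is all of $\cY_{\leq n}$.
\end{proof}

We use two standard facts about a small $\infty$-category $\cC$ with finite limits and a topology in which every covering sieve contains a finite covering family.
\begin{itemize}
\item[(F1)] For an $\infty$-topos $\cZ$, the $\infty$-category $\Fun^{\ast}(\Sh(\cC),\cZ)$ is that of left exact functors $\cC\to\cZ$ which take covering families to jointly effective epimorphic families \cite[Proposition 6.2.3.20]{htt}.
\item[(F2)] The points of $\Sh(\cC)$ are jointly conservative on truncated objects. This is Lurie's version of Deligne's theorem \cite[Proposition A.3.1.3, Theorem A.4.0.5]{sag}.
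\end{itemize}

\begin{corollary}\label{corregular}
Let $\Sh_{\Sigma}(\cC)$ be the $\infty$-topos of sheaves for the topology whose covering sieves are those containing a map in $\Sigma$. Then $\cE$ is its $\infty$-category of points, and $\ev$ induces an equivalence $\Sh_{\Sigma}(\cC)^{\post}\simeq\Fun^{\omega}(\cE,\cS)$.
\end{corollary}

\begin{proof}
The first claim is (F1). Let $\cC$ be $\kappa$-small and let $I$ represent the objects of $\cE_{\kappa}$. By Lemma~\ref{lemmals} and (F2), Proposition~\ref{proprecog} applies to $\cY=\Fun^{\omega}(\cE,\cS)$ for all $n$. Finally, $\ev$ commutes with truncation, and $\cY\simeq\lim_n\cY_{\leq n}$ because the truncation of spaces is finitary.
\end{proof}

This corollary is a higher, topos-theoretic counterpart of Makkai's duality for Barr-exact categories \cite{makkaiexact}. We close the section with a criterion for being finitary, which adapts Lurie's proof in \cite{ultra} that left ultrafunctors preserve filtered colimits. For a diagram $P$ over a directed poset, put $(RP)_{\alpha}=\prod_{\beta\geq\alpha}P_{\beta}$, with projections as transition maps. This is a right Kan extension from the underlying set of the poset, and comes with a unit $P\to RP$.

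\begin{lemma}\label{lemmafinitary}
If $F\colon\cE\to\cS$ preserves the colimit of $RP$ for every directed diagram $P$ in $\cE$, then $F$ is finitary.
\end{lemma}

\begin{proof}
We have a sequence of maps, natural in $P$,
\[\colim FP\to F(\colim P)\to F(\colim RP)\simeq\colim FRP\to\colim RFP,\]
whose composite is the colimit of the unit of $FP$. Let $P_{\infty}=\colim P$, let $v_{\alpha}\colon F(P_{\alpha})\to F(P_{\infty})$ be the canonical maps, and let $v=\colim v_{\alpha}$. Apply naturality to the map from $P$ to the constant diagram on $P_{\infty}$. It shows that, in the $\infty$-category of arrows of $\cS$, the unit $v\to\colim_{\alpha}(Rv)_{\alpha}$ factors through the identity arrow of $F(P_{\infty})$.

Consider a lifting problem of $\partial\Delta^k\to\Delta^k$ against $v$. By compactness it comes from a lifting problem against some $v_{\alpha}$. The induced problem against $\colim Rv$ has a solution, as it factors through an identity. By compactness again, the induced problem against $(Rv)_{\alpha'}=\prod_{\beta\geq\alpha'}v_{\beta}$ has a solution for some $\alpha'\geq\alpha$. Projecting to the factor $\alpha'$ solves the problem against $v_{\alpha'}$, and hence against $v$. Thus $v$ is an equivalence.
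\end{proof}

\section{Continuous functors on points}\label{seccts}

\begin{definition}
A \emph{coherent site} is a regular site $(\cC,\Sigma)$ such that $\cC$ has disjoint and universal finite coproducts and $\Sigma$ is closed under finite coproducts. A finite family $(c_i\to c)$ covers if $\coprod_ic_i\to c$ lies in $\Sigma$.
\end{definition}

In this section $\cC$ is a coherent site and $\cX=\Sh(\cC)$. Sheaves take finite coproducts to products \cite[Proposition A.3.3.1]{sag}. Every bounded coherent $\infty$-topos is of this form, with $\cC$ its $\infty$-pretopos of truncated coherent objects and $\Sigma$ the effective epimorphisms \cite[Theorem A.7.5.3]{sag}. Ordinary small pretoposes are coherent sites as well.

\subsection{Models over Boolean algebras}

We replace profinite sets by the dual category $\Bool$ of Boolean algebras. For $B\in\Bool$, the $\infty$-topos $\Sh(B)$ of sheaves on its Stone space consists of the functors $B^{\op}\to\cS$ which take finite disjoint joins to products. Let $\Gamma$ be evaluation at the top element. A homomorphism $f\colon B\to B'$ gives a geometric morphism $f^{\ast}\dashv f_{\ast}$, where $f_{\ast}$ is precomposition with $f$. We recall two facts.
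\begin{itemize}
\item[(S1)] Limits, filtered colimits and truncations in $\Sh(B)$ are computed pointwise, as the sheaf condition involves only finite products. Hence effective epimorphisms are pointwise surjections on $\pi_0$, the $\infty$-topos $\Sh(B)$ is Postnikov complete, and stalks are jointly conservative.
\item[(S2)] Sending $G$ to $(f\mapsto\Gamma f^{\ast}G)$ identifies $\Sh(B)$ with the finitary and finite product preserving functors $\Bool_{B/}\to\cS$. Indeed, the finitely presented $B$-algebras are dual to the finite disjoint unions of clopen subsets of the Stone space. These are compact projective generators of $\Sh(B)$, and $f\mapsto\Gamma f^{\ast}G$ is the finitary extension of the restriction of $G$ to them.
\end{itemize}

By (F1), $\Pt(\cX)(B)$ is the $\infty$-category of \emph{models over $B$}. These are the left exact functors $\cC\to\Sh(B)$ which preserve finite coproducts and take $\Sigma$ to effective epimorphisms.

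The object $2=1\amalg1$ of $\cC$ is a $0$-truncated Boolean algebra object. So evaluation at $2$ defines a functor $b\colon\cL\to\Bool$. For ordinary pretoposes the following description of sheaves of models is due to Lurie \cite{ultra}.

\begin{proposition}\label{propstone}
The functor $b\colon\cE\to\Bool$ is the cocartesian fibration classified by $\Pt(\cX)$. A model $M$ over $B$ corresponds to the regular model $\Gamma M$, and product projections in $\cE$ are cocartesian.
\end{proposition}

\begin{proof}
Let $\cL(B)$ be the $\infty$-category of left exact functors $M\colon\cC\to\Sh(B)$. Equivalently, these are the functors $B^{\op}\to\cL$ which take finite disjoint joins to products. The map $M(1)\amalg M(1)\to M(2)$ gives a homomorphism $B\to b\Gamma M$. We obtain a functor to the comma $\infty$-category,
\[\cL(B)\to B\downarrow b.\]
It is natural with respect to the functors $f_{\ast}$: they commute with $\Gamma$, and the remaining datum is set-valued.

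We claim that it is an equivalence. If $B=2^k$, then $\mathrm{Hom}(B,bP)\cong P(k)$, where $k\in\cC$ is the $k$-fold coproduct of $1$. So the functor is
\[\cL^k\simeq\Ind((\cC^k)^{\op})\to\Ind((\cC_{/k})^{\op})\simeq\cL_{h^k/}.\]
It is the $\Ind$-extension of the coproduct functor $\cC^k\to\cC_{/k}$, which is an equivalence because coproducts are disjoint and universal. A general $B$ is the directed union of its finite subalgebras, and both sides take this union to a limit. This proves the claim.

Consequently the cartesian fibration over $\Bool$ with fibers $\cL(B)$ is equivalent to $\Bool\downarrow b$. It is also cocartesian, with transition functors $f^{\ast}$, and these preserve models. It remains to show that $M\in\cL(B)$ is a model exactly if $B\to b\Gamma M$ is bijective and $\Gamma M$ is regular. Necessity is clear from (S1).

Suppose conversely that these conditions hold. For $u\in B$, the map $B\to b\Gamma M$ is the product of the maps induced by $1\amalg1\to M(2)$ on sections over $u$ and over $\neg u$. All four sets are non-empty, so both factors are bijective. Thus $M(2)\simeq1\amalg1$. By left exactness, $M$ preserves the initial object $1\times_21$ and every decomposition $c\amalg d\to2$. Now let $c'\to c$ be in $\Sigma$, and let $x$ be a section of $M(c)$ over $u$. Extend $x$ to a global section of $M(c\amalg1)$ by using the second summand over $\neg u$. This lifts to $M(c'\amalg1)$ by regularity of $\Gamma M$. Restricting the lift to $u$ gives a lift of $x$. So $M$ is a model.

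Lastly, a projection $P\times Q\to P$ is the restriction of a model over $bP\times bQ$ to the clopen set $(1,0)$, and hence is cocartesian.
\end{proof}

\subsection{Reconstruction}

Let $\Cts(\cX)=\Nat(\Pt(\cX),\Sh)$ be the $\infty$-category of continuous functors, that is, the end of the $\infty$-categories $\Fun(\Pt(\cX)(B),\Sh(B))$ over $B\in\Bool$. Its finite limits, small colimits and truncations are computed componentwise, since the functors $f^{\ast}$ preserve them.

\begin{proposition}\label{propcts}
Taking global sections identifies $\Cts(\cX)$ with the $\infty$-category of finitary and finite product preserving functors $\cE\to\cS$. For $A\in\cX$, the continuous functor $M\mapsto M^{\ast}A$ corresponds to $\bar{A}|_{\cE}$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{ghn}, the total $\infty$-category of a cocartesian fibration is the oplax colimit of its classifying functor. With Proposition~\ref{propstone}, this says that
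\[\Fun(\cE,\cS)\simeq\Nat\big(\Pt(\cX),\ B\mapsto\Fun(\Bool_{B/},\cS)\big),\]
where $F$ sends a model $M$ over $B$ to the functor $f\mapsto F(\Gamma f^{\ast}M)$. By (S2), $\Cts(\cX)$ is the full subcategory of those $F$ for which all these functors are finitary and preserve finite products.

The condition on products says that $F$ preserves finite products in $\cE$. The other condition says that $F$ preserves the colimits of directed diagrams of cocartesian arrows. This holds if $F$ is finitary. Conversely it implies that $F$ is finitary by Lemma~\ref{lemmafinitary}, because the transition maps of $RP$ are product projections.

Let $A\in\cX$. Since $h^c\times h^d\simeq h^{c\amalg d}$ and $h^{\emptyset}$ is terminal, $\bar{A}$ preserves finite products. View a model $M$ as a functor $B^{\op}\to\cL$. Then $M^{\ast}A$ is the sheafification of $\bar{A}\circ M$, which is a sheaf already. This gives the second claim.
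\end{proof}

\begin{theorem}\label{thmrecon}
For every coherent site $\cC$, evaluation induces an equivalence
\[\Sh(\cC)^{\post}\simeq\Cts(\Sh(\cC)).\]
\end{theorem}

\begin{proof}
Let $\cC$ be $\kappa$-small. Let $I$ represent the objects $N\in\cE_{\kappa}$ with $bN=\{0,1\}$. By Proposition~\ref{propstone} these are points of $\cX$. By Lemma~\ref{lemmals}.2 with $t=2$, every point of $\cX$ is a filtered colimit of objects of $I$. So $\pi^{\ast}$ is conservative on $\cX_{\leq n}$ by (F2).

Likewise, a map of continuous functors which is an equivalence on $I$ is an equivalence on all points, because continuous functors are finitary. It is then an equivalence on all models, because continuous functors commute with stalks and stalks are conservative.

Propositions~\ref{propcts} and \ref{proprecog} now give $\cX_{\leq n}\simeq\Cts(\cX)_{\leq n}$ for all $n$. These equivalences commute with truncation. Finally, $\Cts(\cX)\simeq\lim_n\Cts(\cX)_{\leq n}$, since each $\Sh(B)$ is Postnikov complete.
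\end{proof}

\subsection{Profinite sets of small weight}

Let $\Bool_{\kappa}$ be the category of Boolean algebras of size less than $\kappa$. Let $\Cts_{\kappa}(\cX)$ consist of the natural transformations $\Pt(\cX)\to\Sh$ over $\Bool_{\kappa}$ whose components are finitary. For $\kappa=\aleph_1$ the test objects are the metrizable profinite sets.

\begin{theorem}\label{thmsmall}
Let $\kappa$ be uncountable and regular, and let $\cC$ be $\kappa$-small. Then restriction $\Cts(\cX)\to\Cts_{\kappa}(\cX)$ is an equivalence.
\end{theorem}

\begin{proof}
Let $\cE^{\kappa}=b^{-1}(\Bool_{\kappa})$, so that $\cE_{\kappa}\subseteq\cE^{\kappa}\subseteq\cE$. For $B\in\Bool_{\kappa}$, Fact (S2) also holds for $B$-algebras of size less than $\kappa$ and $\kappa$-small filtered colimits. As in Proposition~\ref{propcts}, we can therefore identify $\Cts_{\kappa}(\cX)$ with the functors $F\colon\cE^{\kappa}\to\cS$ which preserve
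\begin{enumerate}
\item[(a)] finite products,
\item[(b)] colimits of $\kappa$-small directed diagrams of cocartesian arrows, and
\item[(c)] filtered colimits within each fiber of $b$.
\end{enumerate}
Such an $F$ preserves every $\kappa$-small directed colimit $P_{\infty}=\colim P_{\alpha}$ in $\cE^{\kappa}$. To see this, let $P_{\alpha,\beta}$ be the cocartesian pushforward of $P_{\alpha}$ to $bP_{\beta}$, for $\alpha\leq\beta\leq\infty$. Then $P_{\alpha,\infty}=\colim_{\beta}P_{\alpha,\beta}$, and $P_{\infty}=\colim_{\alpha}P_{\alpha,\infty}$ since the diagonal is cofinal among the pairs $\alpha\leq\beta$. By (c), (b) and the same cofinality,
\[F(P_{\infty})\simeq\colim_{\alpha}F(P_{\alpha,\infty})\simeq\colim_{\alpha}\colim_{\beta\geq\alpha}F(P_{\alpha,\beta})\simeq\colim_{\alpha}F(P_{\alpha}).\]

Let $F^+$ be the left Kan extension of $F|_{\cE_{\kappa}}$ to $\cE\simeq\Ind_{\kappa}(\cE_{\kappa})$. It preserves $\kappa$-filtered colimits. It preserves $\kappa$-small directed colimits by Lemma~\ref{lemmals}.1 and an interchange of colimits. Every directed poset is the $\kappa$-directed union of its directed subposets of size less than $\kappa$, so $F^+$ is finitary. It preserves finite products, because $\cE_{\kappa}$ is closed under them and they commute with filtered colimits. Thus $F^+\in\Cts(\cX)$.

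By Lemma~\ref{lemmals}.2, each object of $\cE^{\kappa}$ is a filtered colimit of objects of $\cE_{\kappa}$ within its fiber. So $F^+|_{\cE^{\kappa}}\to F$ is an equivalence by (c). Conversely, any finitary functor on $\cE$ is left Kan extended from $\cE_{\kappa}$. Hence $F\mapsto F^+$ is inverse to restriction.
\end{proof}

Proposition~\ref{propcts} and Theorems~\ref{thmrecon} and \ref{thmsmall} give the equivalence of 1.--4.\ in Theorem~\ref{thmmain}.

\section{Geometric morphisms and Makkai duality}\label{secduality}

\begin{theorem}[Strong conceptual completeness]\label{thmff}
For bounded coherent $\infty$-toposes $\cX$ and $\cZ$, the functor
\[\Fun^{\ast}(\cZ,\cX)\to\Nat(\Pt(\cX),\Pt(\cZ))\]
is an equivalence of $\infty$-categories. For an arbitrary $\infty$-topos $\cZ$, the right hand side is equivalent to $\Fun^{\ast}(\cZ,\cX^{\post})$.
\end{theorem}

\begin{proof}
Exchanging variables gives
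\[\Nat\big(\Pt(\cX),\ B\mapsto\Fun(\cZ,\Sh(B))\big)\simeq\Fun(\cZ,\Cts(\cX)).\]
Finite limits and small colimits in $\Cts(\cX)$ are componentwise. So this restricts to an equivalence $\Nat(\Pt(\cX),\Pt(\cZ))\simeq\Fun^{\ast}(\cZ,\Cts(\cX))$, under which the functor in the statement is composition with $\ev$. Theorem~\ref{thmrecon} yields the second claim.

If $\cZ$ is bounded coherent, write $\cZ=\Sh(\cD)$ for a bounded $\infty$-pretopos $\cD$. By (F1), $\Fun^{\ast}(\cZ,\cX)$ consists of the left exact functors $\cD\to\cX$ which preserve finite coproducts and effective epimorphisms, and similarly for $\cX^{\post}$. All objects of $\cD$ are truncated, so these functors take truncated values. The functor $\cX\to\cX^{\post}$ is an equivalence on truncated objects, compatible with finite limits, finite coproducts and effective epimorphisms. Hence $\Fun^{\ast}(\cZ,\cX)\simeq\Fun^{\ast}(\cZ,\cX^{\post})$.
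\end{proof}

\begin{remark}\label{remconventions}
The theorem does not depend on the usual choices in the definition of a condensed $\infty$-category. It shows that all transformations $\Pt(\cX)\to\Pt(\cZ)$ have finitary components, so this may be required or not. If it is required, one may work over $\Bool_{\kappa}$ for any $\kappa$ as in Theorem~\ref{thmsmall}, by the same proof. One may then also work over $\Bool_{\lambda}$ for any cardinal $\lambda\geq\kappa$, since this is a union of such categories.

One may further restrict to extremally disconnected sets, with $\lambda$ a strong limit if a bound is imposed. Indeed, $\Sh$ satisfies descent for surjections of profinite sets \cite{hainedescent} and is the limit of the truncated functors $\Sh_{\leq n}$. So it is right Kan extended from extremally disconnected sets by Lemma~\ref{lemmacomp}, and finitarity of components can be checked on stalks.
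\end{remark}

Let $(N_j)_{j\in J}$ be a family of points of $\cX$. Its product in $\cE$ is a model over $2^J$, whose stalk at an ultrafilter $\mu$ is the ultraproduct
\[\int N_j\,d\mu=\colim_{J'\in\mu}\prod_{j\in J'}N_j.\]
For $F\in\Cts(\cX)$, the maps $F(\prod_{j\in J'}N_j)\to\prod_{j\in J'}F(N_j)$ for $J'\subseteq J$ form a map in $\Sh(2^J)$. Its stalk at $\mu$ is a comparison map $F(\int N_j\,d\mu)\to\int F(N_j)\,d\mu$. We say that $F$ \emph{preserves ultraproducts} if these are always equivalences. By (S1), this holds exactly if $F$ preserves all small products of points.

\begin{theorem}[Makkai duality]\label{thmmakkai}
Let $\cC$ be a bounded $\infty$-pretopos and $\cX=\Sh(\cC)$. Then evaluation identifies $\cC$ with the full subcategory of $\Cts(\cX)$ spanned by the truncated functors which preserve ultraproducts.
\end{theorem}

\begin{proof}
The Yoneda embedding $\cC\to\cX$ is fully faithful and preserves finite limits and effective epimorphisms, and groupoid objects in $\cC$ are effective \cite[Section A.6]{sag}. Call a truncated sheaf $A$ \emph{good} if $\bar{A}$ preserves products of points. Objects of $\cC$ are good, and good sheaves are closed under finite limits. By Theorem~\ref{thmrecon}, it remains to show that every good sheaf lies in $\cC$.

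First, a good sheaf $A$ receives an effective epimorphism from an object of $\cC$. Otherwise, for each $d\in\cC$ and $a\in\pi_0A(d)$, Fact (F2) provides a point $N_{d,a}$ and an element $t_{d,a}\in\pi_0\bar{A}(N_{d,a})$ outside the image of $a$. Let $N$ be the product of these points. The family $(t_{d,a})$ is an element of $\pi_0\bar{A}(N)$, so it is represented by some $d\in\cC$, $x\in N(d)$ and $a\in A(d)$. Projecting to the factor $(d,a)$ gives a contradiction.

We now show by induction on $n\geq-2$ that a good sheaf with an $n$-truncated map $A\to c$ to some $c\in\cC$ lies in $\cC$. The case $n=-2$ is trivial. For the step, choose an effective epimorphism $d\to A$ with $d\in\cC$. The sheaf $d\times_Ad$ is good, and its map to $d\times_cd$ is $(n-1)$-truncated. So it lies in $\cC$, and hence so does the whole \v{C}ech nerve of $d\to A$. This groupoid object has an effective quotient in $\cC$, which is also its quotient in $\cX$. Thus $A\in\cC$. Taking $c=1$ finishes the proof.
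\end{proof}

This completes the proof of Theorem~\ref{thmmain}. We end with two examples which delimit the results.

\begin{example}
The Postnikov completion cannot be omitted from Theorem~\ref{thmrecon}. The $\infty$-topos $\cX$ of sheaves on finite continuous $\mathbb{Z}_p$-sets is bounded coherent but not hypercomplete \cite[Warning 7.2.2.31]{htt}. The functor $\ev$ inverts all $\infty$-connected maps, so it is not conservative for this $\cX$.
\end{example}

\begin{example}
In Theorem~\ref{thmff}, coherence cannot be replaced by the existence of enough points. Let $\mu$ be a non-principal ultrafilter on $\mathbb{N}$, and let $T=\mathbb{N}\cup\{\mu\}\subseteq\beta\mathbb{N}$. Every infinite subset of $\mathbb{N}$ has an infinite subset outside $\mu$, which is closed and discrete in $T$. So all compact subsets of $T$ are finite. If $T^{\delta}$ denotes $T$ with the discrete topology, it follows that $T^{\delta}\to T$ induces an equivalence $\Pt(\Sh(T^{\delta}))\simeq\Pt(\Sh(T))$, although it is not a homeomorphism. A higher version of \cite{vgmt,hamad,saadia} would therefore need test objects which are not compact, and we do not address it here.
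\end{example}

\begin{thebibliography}{99}

\bibitem{aoki} K.~Aoki, \emph{Tensor triangular geometry of filtered objects and sheaves}, Math. Z. \textbf{303} (2023).

\bibitem{exodromy} C.~Barwick, S.~Glasman and P.~Haine, \emph{Exodromy}, arXiv:1807.03281.

\bibitem{vddb} R.~van Dobben de Bruyn, \emph{A condensed proof of the pro-\'etale and \'etale exodromy theorems}, arXiv:2605.22499.

\bibitem{garner} R.~Garner, \emph{Ionads}, J. Pure Appl. Algebra \textbf{216} (2012), 1734--1747.

\bibitem{ghn} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017), 1225--1266.

\bibitem{vgmt} S.~van Gool, J.~Marqu\`es and U.~Tarantino, \emph{Toposes with enough points as categories of \'etale spaces}, preprint, 2025.

\bibitem{hainedescent} P.~Haine, \emph{Descent for sheaves on compact Hausdorff spaces}, arXiv:2210.00186.

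\bibitem{hainepoints} P.~Haine, \emph{Classifying anima of condensed $\infty$-categories of points}, arXiv:2602.21330.

\bibitem{hamad} A.~Hamad, \emph{Generalised ultracategories and conceptual completeness of geometric logic}, preprint, 2025.

\bibitem{htt} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{sag} J.~Lurie, \emph{Spectral algebraic geometry}, manuscript, 2018.

\bibitem{ultra} J.~Lurie, \emph{Ultracategories}, manuscript, 2018.

\bibitem{makkai} M.~Makkai, \emph{Stone duality for first order logic}, Adv. Math. \textbf{65} (1987), 97--170.

\bibitem{makkaiexact} M.~Makkai, \emph{A theorem on Barr-exact categories, with an infinitary generalization}, Ann. Pure Appl. Logic \textbf{47} (1990), 225--268.

\bibitem{saadia} G.~Saadia, \emph{Extending conceptual completeness via virtual ultracategories}, preprint, 2025.

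\bibitem{stenzel} R.~Stenzel, \emph{Notions of $(\infty,1)$-sites and related formal structures}, arXiv:2306.06619.

\bibitem{wolf} S.~Wolf, \emph{The pro-\'etale topos as a category of pyknotic presheaves}, Doc. Math. \textbf{27} (2022).

\end{thebibliography}
\end{document}
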